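\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theoremM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\oP}{\operatorname{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}

\title[Pfaffian relations for $BPGL_n$]{Pfaffian relations in the Chow ring and cohomology of $BPGL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
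For each prime $p$ dividing $n$, the universal Brauer class gives rise to an infinite sequence of $p$-torsion classes in the Chow ring and the integral cohomology of $BPGL_n$. Gu proved for odd $p$ that the first $2r$ of them are algebraically independent, where $r$ is the $p$-adic valuation of $n$. We find all relations among all of these classes, for every $p$ and $n$: they are generated by the Pfaffians of order $2r+2$ of one explicit alternating matrix. For $p=2$ we also determine the whole image of $H^*(K(\Z,3);\F_2)$ in $H^*(BPU_n;\F_2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Chow ring of $BPGL_n$, in the sense of Totaro \cite{Totaro}, and the cohomology of $BPU_n$ are the rings of characteristic classes of Azumaya algebras of degree $n$. Neither ring is known in general. Each contains a subring, singled out by Gu \cite{Gu2}, that is built from the Brauer class of the algebra. In this paper we give a presentation of that subring.

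\subsection*{Notations}
All schemes and algebraic groups are over $\C$.
\begin{itemize}
\item $p$ is a prime, possibly $2$, and $n$ is an integer of $p$-adic valuation $r\geq1$.
\item $H_M^{s,t}$ is motivic cohomology, $H^s$ is singular cohomology, and $\cl$ is the cycle class map. Coefficients are integral unless shown, and a bar denotes reduction mod $p$.
\item $\delta$ is the Bockstein from mod $p$ to integral cohomology, $\beta$ is its reduction, and $\oP^i$ are the reduced powers. For $p=2$ we put $\oP^i=\Sq^{2i}$.
\item $\chi:BPU_n\to K(\Z,3)$ represents the universal Brauer class $x_1\in H^3(BPU_n)$.
\item $V^{2r}=(\Z/p)^{2r}$.
\end{itemize}

Gu \cite[Section 3]{Gu2} constructs a class $\zeta_1\in H_M^{3,2}(BPGL_n)$ with $\cl(\zeta_1)=x_1$, and from it the $p$-torsion classes
\begin{equation}\label{eq:def-rho}
\rho_{p,k}=\delta\oP^{p^k}\cdots\oP^p\oP^1(\bar\zeta_1)\in\CH^{p^{k+1}+1}(BPGL_n),\qquad y_{p,k}=\cl(\rho_{p,k}),
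\end{equation}
for $k\geq0$. He takes $p$ odd, but the definition makes sense for $p=2$ as well. Let $\fR_M(n)\subset\CH^*(BPGL_n)$ and $\fR(n)\subset H^*(BPU_n)$ be the subrings generated by the $\rho_{p,k}$ and by the $y_{p,k}$.

For odd $p$, the main theorem of \cite{Gu2} says that $\rho_{p,0},\dots,\rho_{p,2r-1}$ are algebraically independent over $\F_p$, and so are their cycle classes. The proof restricts them to a non-toral subgroup $V^{2r}\subset PU_n$. Gu also shows that the two subrings depend only on $r$. When $r=1$ he finds a relation among the first three classes, using Vistoli's theorem \cite{Vistoli} that $V^2$ detects the torsion of $\CH^*(BPGL_p)$. He expresses the hope that $V^{2r}$ detects similar relations for all $r$.

In later work, Gu \cite{Gu3} combines Quillen's theorem \cite{Quillen} with the Carlisle--Kropholler theory of symplectic invariants \cite[Section 8.3]{Benson}. This gives relations in $H^*(BPU_{p^r};\F_p)$ for all $r$ and odd $p$, but only modulo nilpotent elements. There is no general detection theorem with which to remove that restriction: Fan \cite{Fan2} shows that $H^*(BPU_{p^2};\F_p)$ is not detected by elementary abelian subgroups, for any odd $p$. At the prime $2$, the mod $2$ cohomology of $BPU_n$ is known for $n\equiv2\pmod 4$ and for $n=4$ (see \cite{Toda}), and Fan \cite{Fan1} computes $H^*(BPU_4)$.

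To state our results, put
\[
\Lambda=\Z[X_1,X_2,\dots]/(pX_1,pX_2,\dots),\qquad S=\F_p[X_1,X_2,\dots],\qquad \deg X_k=p^k+1.
\]
These two rings agree in positive degrees. Let $A=(A_{ij})_{i,j\geq0}$ be the alternating matrix with
\[
A_{ij}=X_{j-i}^{p^i}\quad\text{for } i<j.
\]
Its finite corners occur in \cite{Benson} and \cite{Gu3}. Write $\Pf(i_1,\dots,i_{2h})$ for the Pfaffian of its principal submatrix on the indices $i_1<\dots<i_{2h}$, and call this a Pfaffian of \emph{order} $2h$. Let $\fP_r$ be the ideal, in $\Lambda$ or in $S$, generated by the Pfaffians of order $2r+2$.

\begin{theoremM}\label{thm:main}
Let $p$ be any prime and let $n$ have $p$-adic valuation $r\geq1$. The assignment $X_k\mapsto\rho_{p,k-1}$ and the cycle class map give ring isomorphisms
\[
\Lambda/\fP_r\xrightarrow{\ \cong\ }\fR_M(n)\xrightarrow{\ \cong\ }\fR(n).
\]
In positive degrees, the restriction $\fR(n)\to H^*(BV^{2r};\F_p)$ is injective. In particular, both subrings are reduced.
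\end{theoremM}

The relations thus hold exactly, with integer coefficients, and already in the Chow ring. The next theorem describes the ring $S/\fP_r$. For a set $J=\{j_0<\dots<j_r\}$ of integers greater than $r$, let
\[
\Pi_J=\Pf(0,1,\dots,r,j_0,\dots,j_r).
\]

\begin{theoremM}\label{thm:structure}
The following hold for every prime $p$ and every $r\geq1$.
\begin{enumerate}
\item The ideal $\fP_r\subset S$ is prime, and it is minimally generated by the $\Pi_J$. No generator $X_k$ of $S/\fP_r$ can be omitted.
\item For $N\geq2r$, the subalgebra of $S/\fP_r$ generated by $X_1,\dots,X_N$ is Cohen--Macaulay of dimension $2r$.
\item The Poincar\'e series of $S/\fP_r$ is
\[
\frac{1-t^{1+p+\dots+p^r}\sum_{a\geq0}(-1)^a\,\mathsf h_a(t,t^p,\dots,t^{p^r})\,\mathsf e_{r+1+a}(t^{p^{r+1}},t^{p^{r+2}},\dots)}{\prod_{k\geq1}(1-t^{p^k+1})},
\]
where $\mathsf h_a$ and $\mathsf e_a$ are the complete and the elementary symmetric functions.
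\end{enumerate}
\end{theoremM}

The first relation is $\Pf(0,1,\dots,2r+1)$. It has codimension $1+p+\dots+p^{2r+1}$ and involves only $\rho_{p,0},\dots,\rho_{p,2r}$, so the range in Gu's theorem is optimal for every $r$. For $r=1$ it reads
\[
\rho_{p,0}^{p^2+1}-\rho_{p,1}^{p+1}+\rho_{p,0}^p\rho_{p,2}=0.
\]
This is the relation of \cite[Theorem 3]{Gu2}, where the middle term is printed with the wrong sign.

Our last theorem concerns the other classes that can be made from the Brauer class. Recall that $H_M^{*,*}(\operatorname{Spec}\C;\F_p)=\F_p[\tau]$, with $\tau$ in bidegree $(0,1)$. Recall also from Serre \cite{Serre} that $H^*(K(\Z,3);\F_2)=\F_2[w_1,w_2,\dots]$, where $w_1$ is the fundamental class and $w_{k+1}=\Sq^{2^k}w_k$.

\begin{theoremM}\label{thm:image}
Let $n$ have $p$-adic valuation $r\geq1$.
\begin{enumerate}
\item Let $\mathfrak A\subset H_M^{*,*}(BPGL_n;\F_p)$ be the $\F_p[\tau]$-subalgebra generated by the images of $\bar\zeta_1$ under all Steenrod operations. Then $\mathfrak A\cap(\CH^*(BPGL_n)/p)$ is generated by the $\bar\rho_{p,k}$ and is isomorphic to $S/\fP_r$.
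\item Let $p=2$. Under the identification $X_k=w_k$, the kernel of
\[
\chi^*:H^*(K(\Z,3);\F_2)\to H^*(BPU_n;\F_2)
\]
is $\fP_r$.
\end{enumerate}
\end{theoremM}

\begin{remark}
For odd $p$, the ring $H^*(K(\Z,3);\F_p)$ also has exterior generators of odd degree, which play no part in $\fR(n)$. We do not determine the relations involving them, and so we do not obtain the full kernel of $\chi^*$ at odd primes. Nor do we treat the integral classes outside $\fR(n)$ when $p=2$.
\end{remark}

\subsection{Outline of proofs}
We use no detection theorem for elementary abelian subgroups. The main step is that if the Pfaffians of order $2h$ vanish on a cyclic cover of degree $p$, then those of order $2h+2$ vanish on the base. Indeed, the norm of a class that dies on the cover is zero, and this norm is a total Steenrod operation. That operation turns the alternating form $A$ into its restriction to a hyperplane, and passing to a hyperplane lowers the rank by at most $2$. On a Sylow subgroup of the normalizer of a maximal torus, the Brauer class is killed by a tower of $r$ such covers. This proves the relations. The norm is due to Evens \cite{Evens}, and to Fulton and MacPherson \cite{FM} for Chow rings. The reduction to the normalizer follows \cite{Vezzosi,Vistoli,Gu2}.

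To show that there are no more relations, we restrict to $V^{2r}$ as in \cite{Gu2} and solve a problem in commutative algebra. The initial forms of the $\Pi_J$ are the maximal minors of a Frobenius-twisted Hankel matrix, and we prove that these minors generate a prime ideal.

\subsection{The period-index problem}
Let $Y$ be a finite CW complex and let $\alpha\in H^3(Y)$ be a torsion class. Its index \cite{AW} is the greatest common divisor of the integers $n$ for which $\alpha$ lifts along $\chi$ to $BPU_n$. Define $y_{p,k}(\alpha)$ by applying the operation in \eqref{eq:def-rho} to $\bar\alpha$. Theorem \ref{thm:main} gives all the obstructions to the index that are polynomials in these classes.

\begin{corollary}\label{cor:index}
Let $f\in S$ be homogeneous of positive degree, and let $r\geq1$. Then $f(y_{p,0}(\alpha),y_{p,1}(\alpha),\dots)$ vanishes for all $(Y,\alpha)$ with $p^{r+1}\nmid\operatorname{ind}(\alpha)$ if and only if $f\in\fP_r$. The same holds if we allow only classes $\alpha$ of order $p$.
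\end{corollary}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects what we need about Steenrod operations, and Section \ref{sec:rho} computes their action on the $\rho_{p,k}$. The Pfaffian relations are proved in Section \ref{sec:norm}. In Section \ref{sec:subgroup} we restrict to $V^{2r}$ and deduce Theorem \ref{thm:main} and Corollary \ref{cor:index}. Section \ref{sec:image} proves Theorem \ref{thm:image}. The appendix, which is independent of the other sections, contains the commutative algebra and the proof of Theorem \ref{thm:structure}.

\section{Preliminaries on motivic Steenrod operations}\label{sec:prelim}

Let $X$ be a smooth quasi-projective variety. Everything below also applies to classifying spaces, through the approximations $U/G$ of \cite{Totaro}.

\subsection{Basic properties}
We have $H_M^{s,t}(X;\F_p)=0$ for $s>2t$, and $H_M^{2t,t}(X;\F_p)=\CH^t(X)/p$. We use the following facts from Voevodsky \cite[Sections 9--11]{Voevodsky}.
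\begin{enumerate}
\item[(S1)] If $f\in H_M^{s,t}(X;\F_p)$, $i>s-t$ and $i\geq t$, then $\oP^if=0$.
\item[(S2)] If $f\in\CH^t(X)/p$, then $\oP^tf=f^p$. The total operation $\sum_i\oP^i$ is a ring endomorphism of $\CH^*(X)/p$.
\item[(S3)] Over $\C$, the Steenrod algebra is spanned over $\F_p[\tau]$ by the admissible monomials, and its Adem relations become the classical ones when $\tau=1$.
\end{enumerate}
The map $\cl$ commutes with $\delta$ and the $\oP^i$; see \cite[Section 2]{Gu2}.

Put $Q_0=\beta$ and $Q_{k+1}=\oP^{p^k}Q_k-Q_k\oP^{p^k}$. Milnor's commutation rule \cite{Milnor} is
\begin{equation}\label{eq:milnor}
\oP^iQ_k=Q_k\oP^i+Q_{k+1}\oP^{i-p^k},
\end{equation}
where negative powers are zero. It holds motivically too. Indeed, the difference of the two sides is bihomogeneous. When it is written in admissible monomials, each coefficient is therefore a scalar times a single power of $\tau$, and these scalars vanish by (S3).

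\subsection{The total operation and cyclic covers}
For $v\in\CH^1(X)/p$ and $f\in\CH^d(X)/p$, put
\[
\St_v(f)=\sum_{i=0}^d(-v^{p-1})^{d-i}\oP^if.
\]
By (S1) and (S2), this extends to a ring endomorphism of $\CH^*(X)/p$.

Let $C=\Z/p$ permute the factors of $X^p$ cyclically. Fix a faithful character of $C$, and let $t$ be its first Chern class. By Brosnan \cite{Brosnan}, the external power of cycles $f\mapsto f^{\times p}$ respects rational equivalence and defines a map
\[
\mathcal P_X:\CH^d(X)\to\CH_C^{pd}(X^p).
\]
It commutes with flat pullback and sends $0$ to $0$. For the diagonal $\Delta:X\to X^p$ we have
\begin{equation}\label{eq:brosnan}
\Delta^*\mathcal P_X(f)\equiv\St_t(\bar f)\quad\text{in }\CH_C^*(X)/p=(\CH^*(X)/p)[t].
\end{equation}
This formula defines Brosnan's operations, which agree with Voevodsky's. (The agreement also follows from Vishik's theorem \cite{Vishik} that an additive operation on $\CH^*/p$ is determined by its values on products of projective spaces.)

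\begin{lemma}\label{lem:norm}
Let $\pi:Y\to X$ be a $C$-torsor, and let $v\in\CH^1(X)$ be the first Chern class of the associated line bundle. If $f\in\CH^d(X)$ satisfies $\pi^*f=0$, then $\St_{\bar v}(\bar f)=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $C$, and define $\gamma:Y\to Y^p$ by $\gamma(y)=(y,\sigma y,\dots,\sigma^{p-1}y)$. This map is equivariant for the cyclic action on $Y^p$, and $\pi^{\times p}\circ\gamma=\Delta\circ\pi$. Hence
\[
\pi^*\Delta^*\mathcal P_X(f)=\gamma^*\mathcal P_Y(\pi^*f)=0\quad\text{in }\CH_C^*(Y)=\CH^*(X).
\]
The map $\pi^*:\CH^*_C(X)\to\CH^*_C(Y)=\CH^*(X)$ is the identity on $\CH^*(X)$ and sends $t$ to $v$. Now apply \eqref{eq:brosnan}.
\end{proof}

\section{The classes $\rho_{p,k}$ and $y_{p,k}$}\label{sec:rho}

Let $\zeta\in H_M^{3,2}(X)$ be any integral class, and define $\rho_{p,k}\in\CH^*(X)$ by \eqref{eq:def-rho} with $\zeta$ in place of $\zeta_1$. Put $s_0=0$ and $s_k=\bar\rho_{p,k-1}$ for $k\geq1$.

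\begin{lemma}\label{lem:steenrod}
For $k\geq1$ we have $s_k=-Q_k\bar\zeta$ and
\[
\oP^1s_k=s_{k-1}^p,\qquad\oP^{p^k}s_k=s_{k+1},\qquad\oP^{p^k+1}s_k=s_k^p.
\]
All other $\oP^is_k$ with $i>0$ are zero.
\end{lemma}

\begin{proof}
Put $q_k=Q_k\bar\zeta$ and $q'_k=Q_k\oP^1\bar\zeta$. Then $q_0=0$, since $\zeta$ is integral, and $\oP^i\bar\zeta=0$ for $i\geq2$ by (S1). For $k\geq1$, rule \eqref{eq:milnor} therefore gives
\[
\oP^1q_k=q'_k,\qquad\oP^{p^k}q_k=q_{k+1},\qquad\oP^{p^k+1}q_k=q'_{k+1},
\]
and shows that all other positive powers kill $q_k$. As $q_k\in\CH^{p^k+1}(X)/p$, we get $q'_{k+1}=q_k^p$ from (S2). Taking $k=0$ and $i=2$ in \eqref{eq:milnor} gives $q'_1=0$. So the $q_k$ satisfy the stated formulas, and hence so do the $-q_k$.

It remains to prove $s_k=-q_k$. Put $z_0=\bar\zeta$ and $z_{k+1}=\oP^{p^k}z_k$, so that $s_k=\beta z_k$. The case $k=1$ follows from the definition of $Q_1$. For $k\geq1$, rule \eqref{eq:milnor} gives
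\[
s_{k+1}=\oP^{p^k}s_k-Q_1\oP^{p^k-1}\oP^{p^{k-1}}z_{k-1}.
\]
By the Adem relations, $\oP^{p^k-1}\oP^{p^{k-1}}$ is zero for odd $p$, and equals $\tau\beta\oP^{2^k-1}\beta\oP^{2^{k-1}-1}$ for $p=2$. The latter operation kills $z_{k-1}$, because the two Bocksteins lead to a bidegree $(2t+1,t)$. Thus $s_{k+1}=\oP^{p^k}s_k$, and the claim follows by induction.
\end{proof}

Let $m=(m_{ij})$ be the alternating matrix over $\CH^*(X)$ obtained from $A$ by the substitution $X_k\mapsto\rho_{p,k-1}$. All its entries are killed by $p$.

\begin{corollary}\label{cor:total}
Let $v\in\CH^1(X)/p$, and put $c=-v^{p-1}$. For all $i,j\geq0$,
\begin{equation}\label{eq:total}
\St_v(\bar m_{ij})=\bar m_{i+1,j+1}+c^{p^i}\bar m_{i,j+1}+c^{p^j}\bar m_{i+1,j}+c^{p^i+p^j}\bar m_{ij}.
\end{equation}
\end{corollary}

\begin{proof}
Both sides are alternating in $(i,j)$, so we may assume $k=j-i\geq1$. Lemma \ref{lem:steenrod} gives
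\[
\St_v(s_k)=s_k^p+c\,s_{k+1}+c^{p^k}s_{k-1}^p+c^{p^k+1}s_k.
\]
Raise this to the power $p^i$.
\end{proof}

\section{A norm calculation}\label{sec:norm}

For an alternating matrix $m$ over a commutative ring, let $I_{2h}(m)$ be the ideal generated by its Pfaffians of order $2h$. This ideal depends only on the alternating form, and not on the choice of basis.

\begin{lemma}\label{lem:hyperplane}
Let $m=(m_{ij})_{i,j\geq0}$ be an alternating matrix over a commutative ring $R$. Let $c_0,c_1,\ldots\in R$, and put
\[
m'_{ij}=m_{i+1,j+1}+c_im_{i,j+1}+c_jm_{i+1,j}+c_ic_jm_{ij}.
\]
Then $I_{2h+2}(m)\subset I_2(m)\,I_{2h}(m')$ for all $h\geq1$.
\end{lemma}

\begin{proof}
View $m$ as a form on the free module with basis $e_0,e_1,\dots$, and put $e'_i=e_{i+1}+c_ie_i$. Then $e_0,e'_0,e'_1,\dots$ is another basis, and $m'$ is the Gram matrix of the $e'_i$. Take a Pfaffian of order $2h+2$ in the new basis and expand it along its first row. Each term is an element of $I_2(m)$ times a Pfaffian of order $2h$ that does not involve $e_0$.
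\end{proof}

\begin{proposition}\label{pro:step}
Let $\pi:Y\to X$ be a $\Z/p$-torsor of smooth quasi-projective varieties. Let $\zeta\in H_M^{3,2}(X)$, with associated matrix $m$, and let $h\geq1$. If $I_{2h}(\pi^*m)=0$ in $\CH^*(Y)$, then $I_{2h+2}(m)=0$ in $\CH^*(X)$.
\end{proposition}

\begin{proof}
Let $v$ be as in Lemma \ref{lem:norm}, and form $m'$ with $c_i=(-v^{p-1})^{p^i}$. By Corollary \ref{cor:total}, the reduction of $m'$ mod $p$ is $\St_{\bar v}(\bar m)$. Since $\St_{\bar v}$ is a ring homomorphism, a Pfaffian of order $2h$ of $m'$ reduces to $\St_{\bar v}(\bar f)$, where $f$ is the corresponding Pfaffian of $m$. The class $f$ is homogeneous and $\pi^*f=0$, so $\St_{\bar v}(\bar f)=0$ by Lemma \ref{lem:norm}.

Hence $I_{2h}(m')\subset p\CH^*(X)$. On the other hand $p\,I_2(m)=0$. Lemma \ref{lem:hyperplane} now gives $I_{2h+2}(m)=0$, with integer coefficients.
\end{proof}

We apply this to a tower of subgroups of $PGL_n$. Let $T$ be the diagonal torus, with normalizer $N(T)=T\rtimes S_n$, and let $\Sigma$ be a Sylow $p$-subgroup of $S_n$. The orbits of $\Sigma$ on $\{1,\dots,n\}$ are given by the base $p$ expansion of $n$, so one of them has length $p^r$. We may assume that it contains $1$. Let $\Sigma_0\subset\Sigma$ be the stabilizer of $1$. As $\Sigma$ is a $p$-group, there is a chain
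\[
\Sigma_0\lhd\Sigma_1\lhd\dots\lhd\Sigma_r=\Sigma
\]
in which each step has index $p$. Put $G_h=T\rtimes\Sigma_h$. The inclusion $G_0\subset PGL_n$ lifts to a homomorphism $G_0\to GL_n$: represent each element by the matrix whose $(1,1)$ entry is $1$.

\begin{theorem}\label{thm:vanishing}
The homomorphism $\Lambda\to\CH^*(BPGL_n)$, $X_k\mapsto\rho_{p,k-1}$, vanishes on $\fP_r$.
\end{theorem}

\begin{proof}
Let $m$ be the matrix associated to $\zeta_1$. We show by induction on $h$ that its Pfaffians of order $2h+2$ vanish in $\CH^*(BG_h)$.

The ring $H_M^{*,*}(BGL_n;\F_p)$ is polynomial over $\F_p[\tau]$ on the Chern classes, so it is zero in bidegree $(3,2)$. Therefore $\bar\zeta_1$ restricts to zero on $BG_0$, and so do all the $\rho_{p,k}$. This is the case $h=0$.

For $h\geq1$, the map $BG_{h-1}\to BG_h$ is approximated, in any given range of degrees, by a $\Z/p$-torsor $U/G_{h-1}\to U/G_h$ of smooth quasi-projective varieties. Proposition \ref{pro:step} gives the inductive step.

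Finally, the restriction $\CH^*(BPGL_n)\to\CH^*(BN(T))$ is injective, by a theorem of Gottlieb and Totaro \cite[Theorem 2.1]{Vezzosi}. By the transfer, the kernel of $\CH^*(BN(T))\to\CH^*(BG_r)$ is killed by the index $[S_n:\Sigma]$, which is prime to $p$. The Pfaffians of order $2r+2$ are $p$-torsion classes that vanish on $BG_r$. They therefore vanish on $BPGL_n$.
\end{proof}

\section{A non-toral $p$-elementary subgroup of $PU_n$}\label{sec:subgroup}

For odd $p$, the following computation is in \cite[Section 5]{Gu2}. We give a proof that covers all primes.

Let $\omega=e^{2\pi i/p}$. Choose a diagonal matrix $\sigma_1$ and a cyclic permutation matrix $\sigma_2$ in $U_p$, both of order $p$, with $\sigma_2\sigma_1=\omega\sigma_1\sigma_2$. The formula
\[
(a_1,b_1,\dots,a_r,b_r)\longmapsto\sigma_1^{a_1}\sigma_2^{b_1}\otimes\dots\otimes\sigma_1^{a_r}\sigma_2^{b_r}\otimes I_{n/p^r}
\]
defines an embedding $\theta:V^{2r}\to PU_n$. Regard the coordinates $a_i,b_i$ as classes in $H^1(BV^{2r};\F_p)$, and put $\xi_i=\beta a_i$ and $\eta_i=\beta b_i$. These $2r$ classes generate a polynomial algebra. Put
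\begin{equation}\label{eq:hk}
h_k=\sum_{i=1}^r\bigl(\xi_i^{p^k}\eta_i-\xi_i\eta_i^{p^k}\bigr).
\end{equation}

\begin{lemma}\label{lem:restriction}
After replacing every $b_i$ by $-b_i$ if necessary, we have $B\theta^*(x_1)=\delta(\sum_ia_ib_i)$ and $B\theta^*(\bar y_{p,k-1})=h_k$ for all $k\geq1$.
\end{lemma}

\begin{proof}
The class $B\theta^*(x_1)\in H^3(BV^{2r})\cong H^2(V^{2r};S^1)$ is, up to sign, the class of the cocycle of the projective representation $\theta$. This cocycle is $((a,b),(a',b'))\mapsto\omega^{\sum b_ia'_i}$, which gives the first formula. Hence $B\theta^*(\bar x_1)=\sum_i(\xi_ib_i-a_i\eta_i)$.

By Lemma \ref{lem:steenrod}, $\bar y_{p,k-1}=-Q_k\bar x_1$. The operation $Q_k$ is a derivation that kills $\xi_i$ and $\eta_i$, with $Q_ka_i=\xi_i^{p^k}$ and $Q_kb_i=\eta_i^{p^k}$. The second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the homomorphisms
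\[
\Lambda\to\CH^*(BPGL_n)\xrightarrow{\ \cl\ }H^*(BPU_n)\xrightarrow{B\theta^*}H^*(BV^{2r};\F_p)
\]
in positive degrees. The kernel of the first contains $\fP_r$, by Theorem \ref{thm:vanishing}. The composite of all three sends $X_k$ to $h_k$ by Lemma \ref{lem:restriction}, so its kernel is exactly $\fP_r$ by Proposition \ref{pro:algebra}. The maps from $\Lambda$ to each of the three rings therefore have the same kernel $\fP_r$. In degree zero, $\Lambda$, $\fR_M(n)$ and $\fR(n)$ are all $\Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
If $p^{r+1}\nmid\operatorname{ind}(\alpha)$, then $\alpha$ lifts to $BPU_{n'}$ for some $n'$ of $p$-adic valuation $r'\leq r$. If $r'=0$, then $\bar\alpha=0$. Otherwise $\fP_r\subset\fP_{r'}$, by expansion of Pfaffians, and Theorem \ref{thm:main} applies. In both cases every $f\in\fP_r$ vanishes on $\alpha$.

If $f\notin\fP_r$, take $n=p^r$, let $Y$ be a sufficiently high finite skeleton of $BV^{2r}$, and let $\alpha=B\theta^*(x_1)$. This class has order $p$ and index dividing $p^r$. By Theorem \ref{thm:main}, $f$ does not vanish on it.
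\end{proof}

\section{On the image of $\chi^*$}\label{sec:image}

\begin{proof}[Proof of Theorem \ref{thm:image}(1)]
Give a class of bidegree $(s,t)$ the \emph{excess} $2t-s$. Nonzero classes have nonnegative excess, and the Chow ring mod $p$ is the part of excess zero. The classes $\tau$ and $\bar\zeta_1$ have excess $2$ and $1$. The $\oP^i$ preserve excess, and $\beta$ lowers it by $1$. So the excess zero part of $\mathfrak A$ is generated by the classes $\Theta\bar\zeta_1$, where $\Theta$ is a monomial in $\beta$ and the $\oP^i$ containing $\beta$ exactly once.

By repeated use of \eqref{eq:milnor}, such a $\Theta$ is a linear combination of operations $\oP^{i_1}\cdots\oP^{i_l}Q_k$. By Lemma \ref{lem:steenrod} and (S2), each of these sends $\bar\zeta_1$ to a polynomial in the $\bar\rho_{p,j}$. The algebra generated by the $\bar\rho_{p,j}$ is $S/\fP_r$, because the composite in the proof of Theorem \ref{thm:main} factors through $\CH^*(BPGL_n)/p$.
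\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}(2)]
Let $p=2$, and put $g_k=\sum_i(a_i^{2^k}b_i+a_ib_i^{2^k})\in H^*(BV^{2r};\F_2)$ for $k\geq0$. The Cartan formula gives
\[
\Sq(g_k)=g_k+g_{k-1}^2+g_{k+1}+g_k^2\qquad(k\geq1)
\]
for the total square. By Lemma \ref{lem:restriction}, $w_1$ restricts to $g_1$, and so $w_k$ restricts to $g_k$ for all $k$. The $g_k$ are the polynomials \eqref{eq:hk} in the variables $a_i,b_i$. Hence $\ker\chi^*\subset\fP_r$ by Proposition \ref{pro:algebra}.

Since $g_1,\dots,g_{2r}$ are algebraically independent and $r$ is arbitrary, we also obtain
\begin{equation}\label{eq:sq}
\Sq(w_k)=w_k+w_{k-1}^2+w_{k+1}+w_k^2
\end{equation}
in $H^*(K(\Z,3);\F_2)$, where $w_0=0$.

For the reverse inclusion we adapt Section \ref{sec:norm}. Let $\pi:Y\to X$ be a double cover of spaces, with class $u\in H^1(X;\F_2)$. For $f\in H^d(X;\F_2)$, put $\St_u(f)=\sum_iu^{d-i}\Sq^if$. This defines a ring endomorphism with $\St_u(u)=u^2+u^2=0$. By the Gysin sequence, $\ker\pi^*$ is generated by $u$, so $\St_u$ vanishes on it.

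Given a map $X\to K(\Z,3)$, let $m$ be obtained from $A$ by substituting the pullback of $w_k$ for $X_k$. By \eqref{eq:sq} and the computation in Corollary \ref{cor:total}, $\St_u(m)$ is the matrix $m'$ of Lemma \ref{lem:hyperplane} for $c_i=u^{2^i}$. So $I_{2h}(\pi^*m)=0$ implies $I_{2h}(m')=0$, and hence $I_{2h+2}(m)=0$.

Apply this to the double covers $BG_{h-1}\to BG_h$. The class $x_1$ vanishes on $BG_0$, so $\fP_r$ vanishes on $BG_r$. The restriction from $BPU_n\simeq BPGL_n$ to $BN(T)$ is injective by the Becker--Gottlieb transfer \cite{BG}. The restriction from there to $BG_r$ is injective mod $2$, because the index is odd. Thus $\fP_r\subset\ker\chi^*$.
\end{proof}

\appendix

\section{A prime ideal of Pfaffians}\label{sec:appendix}

Fix $p$ and $r\geq1$, and let $h_k$ be the polynomials \eqref{eq:hk} in indeterminates $\xi_i,\eta_i$.

\begin{proposition}\label{pro:algebra}
The kernel of
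\[
\varphi:S\to\F_p[\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r],\qquad X_k\mapsto h_k,
\]
is $\fP_r$, and it is generated by the $\Pi_J$. The polynomials $h_1,\dots,h_{2r}$ are algebraically independent.
\end{proposition}

For $N\geq2r+1$, let $S_N=\F_p[X_1,\dots,X_N]$ and consider the $(r+1)\times(N-r)$ matrix
\[
B=\bigl(X_{j-i}^{p^i}\bigr)_{0\leq i\leq r,\ r<j\leq N}.
\]
Write $B_J$ for its square submatrix on a set $J$ of $r+1$ columns, and let $D\subset S_N$ be the ideal generated by the $\det B_J$.

We use the theorem of Eagon and Northcott \cite{EN}; see also \cite[Appendix A2.6]{Eisenbud}. Suppose that the maximal minors of an $a\times b$ matrix over a polynomial ring, with $a\leq b$, generate a proper ideal of height at least $b-a+1$. Then the height equals $b-a+1$, the Eagon--Northcott complex resolves the quotient ring, and that ring is Cohen--Macaulay. In particular, the ideal is unmixed. The next lemma adapts the classical argument for Hankel matrices.

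\begin{lemma}\label{lem:minors}
The ring $S_N/D$ is a Cohen--Macaulay domain of dimension $2r$, and it is resolved by the Eagon--Northcott complex of $B$.
\end{lemma}

\begin{proof}
We may extend scalars to $\bar\F_p$. A point lies in the zero set $Z$ of $D$ if and only if there is a nonzero vector $(c_0,\dots,c_r)$ with
\begin{equation}\label{eq:recursion}
\sum_{i=0}^rc_iX_{j-i}^{p^i}=0\qquad(r<j\leq N).
\end{equation}
For $0\leq a\leq r$, let $Z_a$ be the variety of pairs $(c,X)$ satisfying \eqref{eq:recursion} with $c_0=\dots=c_{a-1}=0$ and $c_a=1$. On $Z_a$, the equations determine $X_{r+1-a},\dots,X_{N-a}$ recursively and uniquely. The remaining coordinates
\[
c_{a+1},\dots,c_r,\qquad X_1,\dots,X_{r-a},\qquad X_{N-a+1},\dots,X_N
\]
are free. So $\dim Z_a=2r-a$, and $Z_0$ is an affine space.

As $Z$ is the union of the images of the $Z_a$, the height of $D$ is at least $N-2r=(N-r)-(r+1)+1$. The Eagon--Northcott theorem applies. In particular, every component of $Z$ has dimension $2r$, and so $Z$ is the closure of the image of $Z_0$. Thus $Z$ is irreducible, and since $D$ is unmixed, it is primary.

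Let $\Delta\in\bar\F_p[X_1,\dots,X_{2r-1}]$ be the minor of $B$ on rows $1,\dots,r$ and columns $r+1,\dots,2r$. Consider the point where $X_r=1$ and all other coordinates vanish. There, row $0$ of $B$ is zero and $\Delta=1$. Hence $\Delta\notin\sqrt D$, and $\Delta$ is not a zero divisor modulo $D$.

For $j>2r$, the maximal minor on the columns $r+1,\dots,2r,j$ is $\pm\Delta X_j$ plus a polynomial in $X_1,\dots,X_{j-1}$. Therefore
\[
\bar\F_p[X_1,\dots,X_{2r}][\Delta^{-1}]\to(S_N/D)[\Delta^{-1}]
\]
is surjective. The source is a domain and both rings have dimension $2r$, so this map is an isomorphism. As $S_N/D$ embeds in the target, it is a domain.
\end{proof}

Besides the grading $\deg X_k=p^k+1$, we use the usual total degree of a monomial, which we call its \emph{length}. The \emph{initial form} of a nonzero polynomial is the sum of its terms of least length. For an ideal $I$, let $I^*$ be the ideal generated by the initial forms of its elements.

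\begin{lemma}\label{lem:initial}
The initial form of $\Pi_J$ is $\pm\det B_J$, which has length $\ell=1+p+\dots+p^r$.
\end{lemma}

\begin{proof}
The terms of $\Pi_J$ correspond to perfect matchings of $\{0,\dots,r\}\cup J$. The length of a term is $\sum p^i$, where $i$ runs over the smaller members of the $r+1$ pairs. This is at least $\ell$, with equality exactly when $0,\dots,r$ are all matched with elements of $J$. The sum of those terms is $\pm\det B_J$.

It remains to see that $\det B_J\neq0$. The variable $X_{j_r}$ occurs only in the entry $(0,j_r)$. The complementary minor is the $p$th power of the analogous determinant for $r-1$ and the set $\{j_0-1,\dots,j_{r-1}-1\}$. Induction on $r$, starting at $r=0$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:algebra}]
We have
\[
\varphi(A_{ij})=\sum_{l=1}^r\bigl(\xi_l^{p^j}\eta_l^{p^i}-\xi_l^{p^i}\eta_l^{p^j}\bigr).
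\]
Thus $\varphi(A)$ is the Gram matrix of a sequence of vectors in a symplectic space of dimension $2r$, and $\varphi(\fP_r)=0$.

Up to signs, the Jacobian determinant of $h_1,\dots,h_{2r}$ is the determinant with rows $(\eta_1^{p^k},\dots,\eta_r^{p^k},\xi_1^{p^k},\dots,\xi_r^{p^k})$ for $1\leq k\leq2r$. The monomials in its expansion are distinct, so it is nonzero. Hence $h_1,\dots,h_{2r}$ are algebraically independent, as in \cite{Benson,Gu2}.

Fix $N\geq2r+1$. Let $K=S_N\cap\ker\varphi$, and let $I\subset K$ be the ideal generated by the $\Pi_J$ with $j_r\leq N$. By Lemma \ref{lem:initial},
\[
D\subset I^*\subset K^*.
\]
The ring $S_N/K$ is a domain of dimension $2r$, and $S_N/K^*$ is its associated graded ring at the origin. So $S_N/K^*$ also has dimension $2r$. By Lemma \ref{lem:minors}, $D$ is prime and $S_N/D$ has that same dimension. Therefore
\begin{equation}\label{eq:initial}
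D=I^*=K^*.
\end{equation}
The ideals $I$ and $K$ are homogeneous for $\deg$, and passing to initial forms preserves the dimension of each graded piece. Hence $I=K$. Letting $N$ grow, we find that $\ker\varphi$ is generated by the $\Pi_J$, which lie in $\fP_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
(1) By Proposition \ref{pro:algebra}, $\fP_r$ is prime and generated by the $\Pi_J$. Their degrees $\ell+\sum_{j\in J}p^j$ are pairwise distinct. If one $\Pi_J$ lay in the ideal generated by the others, we could therefore take all the coefficients to have positive degree. All its terms would then have length greater than $\ell$, contradicting Lemma \ref{lem:initial}. As $\ell\geq2$, the ideal $\fP_r$ consists of decomposable elements, so no $X_k$ can be omitted.

(2) For $N=2r$ the subalgebra is a polynomial ring. For $N>2r$ it is the graded ring $S_N/K$. By \eqref{eq:initial}, its associated graded ring at the origin is $S_N/D$, which is Cohen--Macaulay of dimension $2r$. The same then holds for $S_N/K$.

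(3) By \eqref{eq:initial}, $S_N/K$ and $S_N/D$ have the same Poincar\'e series. The entry $(i,j)$ of $B$ has degree $p^i+p^j$. Let $E$ be the free $S_N$-module on generators of degrees $p^j$ for $r<j\leq N$, and let $F$ be free on generators of degrees $p^i$ for $0\leq i\leq r$. The Eagon--Northcott complex has $S_N$ in position $0$, and
\[
\textstyle\bigwedge^{r+1+a}E\otimes\Gamma^aF\otimes\bigwedge^{r+1}F
\]
in position $a+1$, where $\Gamma^a$ is the divided power. Take the alternating sum of the Poincar\'e series and let $N\to\infty$.
\end{proof}

\end{document}
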